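\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbf V}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Wb}{\mathbf W}
\newcommand{\Db}{\mathbf D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\s}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}

\title[Higher equations of motion from a single residue]{Higher equations of motion in the $\mathfrak{sl}_3$ boundary Toda conformal field theory: a proof by a single residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the higher equations of motion at the levels one, two and three found by Cercl\'e and Huguenin for the $\mathfrak{sl}_3$ boundary Toda Conformal Field Theory. Along the line of semi-degenerate weights the singular vectors reduce to one scalar current, and the levels two and three follow from the same residue. The proof needs no counterterms and no higher-spin Ward identities. It covers every case in which the fields in the equations satisfy the Seiberg bounds. We also show that a vanishing asserted outside of this range is false.
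\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Boundary Toda CFT and its singular vectors}

\subsubsection{From Liouville to Toda theory}
Since the work of Belavin, Polyakov and Zamolodchikov (BPZ)~\cite{BPZ}, vanishing singular vectors have been the main source of differential equations in Conformal Field Theory (CFT). On the boundary a singular vector need not vanish. It may equal another field, and such an identity is called a \emph{higher equation of motion}. For Liouville theory these identities were predicted in~\cite{BB} and studied probabilistically at the level two by Baverez--Wu~\cite{BW} and Cercl\'e~\cite{Cer}, after Ang~\cite{Ang} had proved the boundary BPZ equations.

Cercl\'e and Huguenin~\cite{CH2}, building on~\cite{CH1}, derived the equations for the $\mathfrak{sl}_3$ Toda theory up to the level three. Theirs is the only proof we know of. It computes the counterterm of each descendant, which at the level three involves up to five-fold singular integrals, and then tracks the cancellations among them.

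\subsubsection{Notations}
Let $e_1,e_2\in\R^2$ be the simple roots, with $|e_i|^2=2$ and $\ps{e_1,e_2}=-1$, and let $\omega_1,\omega_2$ be the dual basis. For $\gamma\in(0,\sqrt2)$ set
\[
q=\gamma+\tfrac2\gamma,\qquad Q=q(\omega_1+\omega_2),\qquad \Delta_\alpha=\ps{\tfrac\alpha2,Q-\tfrac\alpha2}.
\]
We consider correlation functions $\ps{V_\beta(t)\V}$ on the half-plane $\HH$, where $t\in\R$ and $\V$ is any product of bulk and boundary Vertex Operators. The bulk cosmological constants satisfy $\mu_{B,i}>0$. The boundary ones $\mu_i(x)$ satisfy $\Re\mu_i\geq0$ and are constant between insertions, with values $\mu_{L,i},\mu_{R,i}$ to the left and right of $t$.

An identity between fields means that it holds within all correlation functions satisfying the Seiberg bounds~\eqref{eq:seiberg}. As in~\cite{CH2}, Virasoro descendants are weak derivatives. The identities are therefore between distributions in the insertion points, and hold pointwise for continuous versions.

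\subsection{Higher equations of motion}
For $\beta=\kappa\omega_1$ the singular vector at the level one is $\psi_{-1}=\big(\Wb_{-1}-(q-\frac{2\kappa}3)\Lb_{-1}\big)V_\beta$.

\begin{theorem}[Cercl\'e--Huguenin]\label{thm:1}
If $\beta=\kappa\omega_1$ with $\kappa<q$, then
\[
\psi_{-1}=2(q-\kappa)(\mu_{L,2}-\mu_{R,2})V_{\beta+\gamma e_2}.
\]
\end{theorem}

For $\beta=-\chi\omega_1$ with $\chi\in\{\gamma,\frac2\gamma\}$ there are two more:
\begin{align*}
\psi_{-2}&=\Big(\Wb_{-2}+\tfrac4\chi\Lb_{-1}^2+\tfrac{4\chi}3\Lb_{-2}\Big)V_\beta,\\
\psi_{-3}&=\Big(\Wb_{-3}+\big(\tfrac\chi3+\tfrac2\chi\big)\Lb_{-3}-\tfrac4\chi\Lb_{-1}\Lb_{-2}-\tfrac8{\chi^3}\Lb_{-1}^3\Big)V_\beta.
\end{align*}
When $\chi=\frac2\gamma$ put $\beta'=-\chi\omega_1+\gamma e_1$ and $C_\chi=2(\frac2\gamma-\gamma)(\mu_{L,1}+\mu_{R,1})$. When $\chi=\gamma$ put $\beta'=-\chi\omega_1+2\gamma e_1$ and $C_\chi=2\gamma c_\gamma$, where
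\[
c_\gamma=\Big(\mu_{L,1}^2+\mu_{R,1}^2-2\mu_{L,1}\mu_{R,1}\cos\tfrac{\pi\gamma^2}2-\mu_{B,1}\sin\tfrac{\pi\gamma^2}2\Big)\mathsf B,
\qquad
\mathsf B=\frac{\Gamma(\frac{\gamma^2}2)\Gamma(1-\gamma^2)}{\Gamma(1-\frac{\gamma^2}2)}.
\]
In this second case $V_{\beta'}$ satisfies the Seiberg bounds exactly when $\gamma<1$. We write $\Db[u]V_\alpha$ for the combination $(a\Lb_{-1}+b\Wb_{-1})V_\alpha$ whose free-field expression is $\ps{u,\partial\Phi}V_\alpha$. Its coefficients are given by Equation~\eqref{eq:W1}.

\begin{theorem}[Cercl\'e--Huguenin]\label{thm:23}
Let $\beta=-\chi\omega_1$, with either $\chi=\frac2\gamma$ or $\chi=\gamma<1$. Then
\begin{equation}\label{eq:hem2}
\psi_{-2}=\tfrac4\chi(\mu_{R,2}-\mu_{L,2})\,\Db[3\beta+\gamma e_2]V_{\beta+\gamma e_2}+C_\chi V_{\beta'}.
\end{equation}
If moreover $\mu_{L,2}=\mu_{R,2}$, then
\begin{equation}\label{eq:hem3}
\psi_{-3}=-\tfrac2{\chi^2}\,C_\chi\,\Db[\beta'-\chi\omega_2]V_{\beta'}.
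\end{equation}
\end{theorem}

This is the main result of~\cite{CH2}, its Theorem~1.2, with the constants of the detailed statements in Sections~3 and~4 there. Section~3 of~\cite{CH2} makes one further assertion: that for $\chi=\gamma>1$ the last term of~\eqref{eq:hem2} is simply absent. This assertion is false.

\begin{proposition}\label{prop:false}
Let $\chi=\gamma\in[1,\sqrt2)$. There are admissible weights and cosmological constants, with $\mu_1\equiv1$ and $\mu_2\equiv0$, for which $\ps{\psi_{-2}(t)\V}\neq0$.
\end{proposition}

We expect, but do not prove, that for $\gamma>1$ the missing term is a multiple of $V_{\beta+\frac2\gamma e_1}$, the reflection of $V_{\beta+2\gamma e_1}$.

\subsection{Null vectors and differential equations}
In the setting of Theorem~\ref{thm:23}, assume that $\mu_{L,2}=\mu_{R,2}$ and $C_\chi=0$. Then the three singular vectors vanish. By Lemma~\ref{lem:loop}, the modes $\Wb_{-1},\Wb_{-2},\Wb_{-3}$ therefore act on $\ps{V_\beta(t)\V}$ as the differential operators
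\[
\big(q+\tfrac{2\chi}3\big)\partial_t,\qquad
-\tfrac4\chi\partial_t^2-\tfrac{4\chi}3\Lc_{-2},\qquad
\tfrac8{\chi^3}\partial_t^3+\tfrac4\chi\partial_t\Lc_{-2}-\big(\tfrac\chi3+\tfrac2\chi\big)\Lc_{-3}.
\]
In~\cite{CH2} hypergeometric equations are then obtained by linear elimination between these relations and the higher-spin Ward identities of~\cite{CH1}. We do not revisit this application, and we neither use nor reprove those Ward identities.

\subsection{Method of proof and earlier work}
The proof has three steps.
\begin{enumerate}
\item The current $\Wb$ can be written using only the stress-energy tensor and $J=\ps{\omega_1,\partial\Phi}$, and $J$ does not see the potential associated with $e_2$. All the terms in $\mu_{L,2}-\mu_{R,2}$ then come from moving the point where $\mu_2$ jumps.
\item For $\beta=\kappa\omega_1$, what remains of $\psi_{-2}$ and $\psi_{-3}$ is divisible by $(\kappa+\gamma)(\kappa+\frac2\gamma)$. So these fields are residues at $\kappa=-\chi$.
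\item One integration by parts lowers the singularity at the level three to the one at the level two. A single residue, Proposition~\ref{prop:res}, thus gives both equations.
\end{enumerate}

Reading the equations of motion as residues is the idea of Baverez and Wu~\cite{BW}. The Liouville analogue of our factorization at the level two, and a continuation past the first pole, appear there. The splitting of $\Wb$ goes back to Fateev and Zamolodchikov~\cite{FZ}. Screening charges and loop equations are classical in physics~\cite{DF,CER,BE}, and the probabilistic proof of the Virasoro Ward identity originates in~\cite{KRV1}. Lemma~\ref{lem:analytic} follows the argument of~\cite{KRV2}. Quotients of bulk and boundary masses, as in Lemma~\ref{lem:moments}, were studied in the opposite direction by Huang~\cite{Hua}. The new ingredients are the reduction to $J$ and the third step. All the estimates we need are proved in Appendix~\ref{app:est} from basic facts on Gaussian Multiplicative Chaos (GMC).

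\section{Background and preliminaries}

\subsection{The correlation functions}
Let $X$ be the $\R^2$-valued Gaussian Free Field on $\overline\HH$ whose components are independent with covariance
\[
-\ln|x-y|-\ln|x-\bar y|+2\ln|x|_++2\ln|y|_+,\qquad |x|_+=\max(|x|,1).
\]
A boundary insertion $V_\alpha(z)$ counts as one \emph{charge} of weight $\alpha_z=\alpha$. A bulk insertion counts as two charges of weight $\alpha$, at $z$ and $\bar z$. With sums and products over the charges of $V_\beta(t)\V$, and $c\in\R^2$, set
\begin{gather*}
\s=\tfrac12\sum_z\alpha_z-Q,\qquad \Cc_0=\prod_{\{z,z'\}}|z-z'|^{-\ps{\alpha_z,\alpha_{z'}}/2},\\
\phi=X+c+2\s\ln|\cdot|_+-\sum_z\alpha_z\ln|\cdot-z|.
\end{gather*}
The GMC measures of $\phi$ are
\[
M_i=\lim_{\rho\to0}\rho^{\gamma^2}e^{\gamma\ps{e_i,\phi_\rho}}d^2x,\qquad
M_i^\partial=\lim_{\rho\to0}\rho^{\gamma^2/2}e^{\frac\gamma2\ps{e_i,\phi_\rho}}dx.
\]
The mollifier is radial, compactly supported, and scaled so as to give the same limits as circle averages. Let $U=\sum_i(\mu_{B,i}M_i+\mu_iM_i^\partial)$, viewed as a measure on $\{1,2\}\times\overline\HH$, and let $U(1)$ be its total mass. The correlation functions of~\cite{CH1,CH2} are
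\[
\ps{V_\beta(t)\V}=\Cc_0\int_{\R^2}e^{\ps{\s,c}}\,\E\big[e^{-U(1)}\big]dc,
\]
defined under the Seiberg bounds
\begin{equation}\label{eq:seiberg}
\ps{\s,\omega_i}>0,\qquad\ps{\alpha_z,e_i}<q\qquad\text{for all $i$ and $z$.}
\end{equation}

They are covariant under real affine maps. We may thus assume that $|t|<\frac18$ and that the insertions of $\V$ lie outside the closed unit disc. We set $D=\{x\in\overline\HH:|x|<\frac12\}$ and $b_i=\ps{\beta,e_i}$. We fix a smooth radial function $\theta$, equal to $1$ for $|x|\leq\frac14$ and to $0$ for $|x|\geq\frac13$.

\subsection{Screening particles}
A point $(i,x)\in\{1,2\}\times\overline\HH$ is a \emph{particle} of colour $i$. It carries the one or two charges of $V_{\gamma e_i}(x)$. A \emph{statistic} is a function of a finite set $\xi$ of particles that is a finite sum of terms $\sum F_n(x_1,\dots,x_n)$, the inner sum running over distinct particles of $\xi$. We call the $F_n$ its kernels. Its \emph{bracket} is
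\[
[F]=[F]_\beta=\Cc_0\int_{\R^2}e^{\ps{\s,c}}\,\E\Big[\sum_{l\geq0}\frac{(-1)^l}{l!}\int F(\{x_1,\dots,x_l\})\,dU^{\otimes l}\Big]dc.
\]
The series is summed before taking the expectation: a kernel $F_n$ contributes $(-1)^ne^{-U(1)}\int F_n\,dU^{\otimes n}$ to it. In particular $[1]=\ps{V_\beta(t)\V}$.

Let $\Cc=\Cc(\xi)$ be the product $\Cc_0$ extended to the charges of $\xi$, so that
\[
\partial_z\ln\Cc=-\frac12\sum_{z'\neq z}\frac{\ps{\alpha_z,\alpha_{z'}}}{z-z'}.
\]
Write $[\,\cdot\,]^x$ for the bracket with the additional insertion $V_{\gamma e_i}(x)$, and $\mu(dx)$ for $\mu_{B,i}d^2x+\mu_i(x)dx$. Whenever the integrals converge we have two rules:
\begin{align}
\Big[\sum_{x\in\xi}F(x,\xi\setminus x)\Big]&=-\int[F(x,\cdot)]^x\mu(dx),\label{eq:R1}\\
\partial_z[F]&=[\partial_zF+F\,\partial_z\ln\Cc].\label{eq:R2}
\end{align}
The first is Girsanov's theorem, followed by a shift of $c$ that absorbs the terms $\ln|x|_+$. In the second, $z$ is a charge of an insertion and the functions $\mu_i$ are kept fixed. It follows by differentiating $\Cc_0$ and the density of $U$.

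Appendix~\ref{app:est} defines \emph{tame} statistics by an integrability condition. Their brackets converge absolutely and are analytic in the weights. For instance $\sum_x(x-t)^{-1}$, summed over the charges of the particles of colour $i$, is tame for $b_i<0$. Any given polynomial in the sums $\sum_x(x-t)^{-n}$ is tame for $b_i$ negative enough, whatever the other component of $\beta$.

\subsection{The descendant fields}
Set $H_i=\ps{h_i,\partial\Phi}$, with $h_1=\omega_1$, $h_2=\omega_2-\omega_1$ and $h_3=-\omega_2$. The currents are
\begin{align*}
\mathbf T&=\ps{Q,\partial^2\Phi}-\ps{\partial\Phi,\partial\Phi},\\
\Wb&=q^2H_2''-2q\big((H_2'-H_1')H_1+(H_3'-H_2')H_3\big)-8H_1H_2H_3.
\end{align*}
Substitute $\partial\Phi(t+u)=-\frac\beta{2u}+\sum_{n\geq1}a_nu^{n-1}$. The coefficients of $u^{n-2}$ in $\mathbf T$ and of $u^{n-3}$ in $\Wb$ are polynomials in the vectors $a_l$, denoted by $\Lb_{-n}1$ and $\Wb_{-n}1$. On a general polynomial,
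\begin{equation}\label{eq:Ln}
\Lb_{-n}P=\Big(\ps{(n-1)Q+\beta,a_n}-\sum_{l=1}^{n-1}\ps{a_l,a_{n-l}}\Big)P+\sum_{l\geq1}l\,\ps{a_{l+n},\nabla_{a_l}}P.
\end{equation}
For $b_1,b_2$ negative enough, Gaussian integration by parts expresses the descendant associated with $P$ as
\begin{equation}\label{eq:desc}
\ps{PV_\beta(t)\V}=[P],\qquad\text{with}\quad a_n=\frac12\sum_{z\neq t}\frac{\alpha_z}{(z-t)^n},
\end{equation}
where $z$ runs over the charges of $\V$ and of $\xi$.

\emph{For other weights we define the descendants by analytic continuation of~\eqref{eq:desc}.} This agrees with~\cite{CH1,CH2}: the descendants defined there are analytic in the weights, and their counterterms vanish for $b_1,b_2$ negative enough. We will construct the continuation ourselves, first raising $b_2$ to $0$ and then raising $b_1=\kappa$. The value at $\kappa=-\chi$ is the limit as $\kappa\uparrow-\chi$.

To make very negative $b_i$ compatible with~\eqref{eq:seiberg}, we add to $\V$ enough bulk insertions of weight $0$ and let all the weights vary. The sets of weights involved are convex, so the continuations are unique.

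\subsection{Loop equations}
With $z$ running over the charges of $\V$, set
\[
\Lc_{-n}=\sum_z\Big(-\frac{\partial_z}{(z-t)^{n-1}}+\frac{(n-1)\Delta_{\alpha_z}}{(z-t)^n}\Big).
\]
By translation invariance $\Lc_{-1}$ acts as $\partial_t$.

\begin{lemma}\label{lem:loop}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] For $P$ a polynomial in the $a_l$ and $b_1,b_2$ negative enough, $[\Lb_{-n}P]=\Lc_{-n}[P]$.
\item[(b)] For $b_2=0$, $b_1$ negative enough and $f(x)=\theta(x)(x-t)^{-n}$,
\[
\Big[\sum_x\big(\partial f(x)+f(x)\,\partial_x\ln\Cc\big)\Big]=0,
\]
where $x$ runs over the charges of the particles of colour $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f(x)=(x-t)^{1-n}$ in (a), and $P=1$ in (b). Assume first that $\Re\mu_i>0$. Mollify $X$ and $\ln|\cdot|_+$ at scale $\rho$, and replace $\ln|z-z'|$ by its double mollification for all charges $z,z'\neq t$. The rules~\eqref{eq:R1} and~\eqref{eq:R2} remain exact. In $\partial_z\ln\Cc$ the term $1/(z-z')$ is now multiplied by a symmetric factor, which is at most $\min(1,C|z-z'|/\rho)$ and equals $1$ for $|z-z'|>C\rho$.

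Fix a colour, equal to $1$ in (b). The function $x\mapsto[P]^x$ is $C^1$, is integrable, and vanishes to high order at $t$. The two rules give
\[
\Big[\sum_x\big(P\,\partial f(x)+f(x)\partial_xP+Pf(x)\partial_x\ln\Cc\big)\Big]=-\int\operatorname{div}\big(f\,[P]^x\big)\,\mu(dx).
\]
The vector field $f$ is tangent to $\R$. Stokes' formula therefore leaves only the terms $(\mu_i(z^+)-\mu_i(z^-))f(z)[P]^{x=z}$ at the boundary insertions $z$ of $\V$. In (b) they vanish. In (a) they are the terms to be added to~\eqref{eq:R2} in $f(z)\partial_z[P]$, since the jump of $\mu_i$ moves with $z$. Summing over both colours, we get in case (a)
\begin{equation}\label{eq:flow}
\sum_{z\text{ of }\V}f(z)\partial_z[P]=\Big[P\sum_{x\text{ of }\xi}f'(x)+\sum_{z\neq t}f(z)\big(\partial_zP+P\,\partial_z\ln\Cc\big)\Big].
\end{equation}

Now let $\rho\to0$. If two charges both move, their two terms combine into $\frac{f(z)-f(z')}{z-z'}$, which is not singular at $z=z'$. The only other singular pairs are those of different colours in (b), and~\eqref{eq:mixed} controls them. Thus all the kernels are bounded in $L^{1+\eps}$, uniformly in $\rho$, by Lemma~\ref{lem:fusion}. Here powers of the total masses are absorbed by $e^{-\Re U(1)}$. The mollified measures converge in probability to measures without atoms, so the identities pass to the limit. They extend to $\Re\mu_i\geq0$ by dominated convergence, because the statistics are tame. This proves (b) and~\eqref{eq:flow}.

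In case (a) we have $\frac{f(z)-f(z')}{z-z'}=-\sum_{l=1}^{n-1}(z-t)^{-l}(z'-t)^{l-n}$. Hence
\[
\sum_{z\neq t}f(z)\partial_z\ln\Cc=-\Lb_{-n}1+\sum_{z\neq t}\frac{(n-1)\Delta_{\alpha_z}}{(z-t)^n},
\qquad \sum_{z\neq t}f(z)\partial_za_l=-l\,a_{l+n}.
\]
Since $\Delta_{\gamma e_i}=1$, the terms $(n-1)\Delta_{\alpha_z}(z-t)^{-n}$ of the particles cancel $\sum f'(x)$. Comparing~\eqref{eq:flow} with~\eqref{eq:Ln} gives (a).
\end{proof}

\section{Higher equations of motion at the levels one and two}

\subsection{Reduction to one scalar current}
The currents $J=\ps{\omega_1,\partial\Phi}$ and $K=\ps{e_2,\partial\Phi}$ commute because $\ps{\omega_1,e_2}=0$. Put $S=\frac12(qK'-K^2)$. Substituting $H_1=J$, $H_2=\frac12(K-J)$ and $H_3=-\frac12(K+J)$ gives
\begin{equation}\label{eq:split}
\mathbf T=\tfrac32(qJ'-J^2)+S,\qquad \Wb=-2J^3+3qJJ'-\tfrac{q^2}2J''+qS'-4JS.
\end{equation}
The modes $S_{-n}$ of $S$ satisfy $[S_{-n},S_{-l}]=(l-n)S_{-n-l}$ for $n,l\geq1$, and they commute with the variables $j_n=\ps{\omega_1,a_n}$.

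Let $\mathcal M$ be the space spanned by the formal monomials $P(j)S_{-n_1}\cdots S_{-n_l}$, subject to these relations only. The operator $\Lb_{-n}-S_{-n}$ acts on the factor $P(j)$ alone. By induction on $l$, every monomial is thus a combination of vectors $\Lb_{-m_1}\cdots\Lb_{-m_r}\tilde P(j)$, with coefficients polynomial in $\beta$. By Lemma~\ref{lem:loop}(a) the bracket of such a vector is $\Lc_{-m_1}\cdots\Lc_{-m_r}[\tilde P(j)]$. Particles of colour $2$ do not contribute to $j_n$, so $\tilde P(j)$ is tame for $b_1$ negative enough and all $b_2<q$.

Consequently the bracket of any $v\in\mathcal M$ continues analytically to $b_2=0$, and the relation $[\Lb_{-n}v]=\Lc_{-n}[v]$ persists there. From now on
\[
\beta=\kappa\omega_1,\qquad k=\tfrac{\gamma\kappa}2,\qquad \Pi=(\kappa+\gamma)\big(\kappa+\tfrac2\gamma\big)=\kappa^2+q\kappa+2,
\]
and identities are first derived for $\kappa$ negative enough. On this line $J=-\frac\kappa{3u}+j_1+j_2u+\cdots$, and $S$ has no double pole. Expanding~\eqref{eq:split} gives, in $\mathcal M$,
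\begin{equation}\label{eq:table}
\begin{aligned}
\Lb_{-1}1&=\kappa j_1+S_{-1},\\
\Lb_{-2}1&=(\kappa+\tfrac32q)j_2-\tfrac32j_1^2+S_{-2},\\
\Wb_{-1}1&=\kappa(q-\tfrac23\kappa)j_1+(\tfrac43\kappa-q)S_{-1},\\
\Wb_{-2}1&=2\kappa j_1^2-\tfrac23\kappa^2j_2+\tfrac43\kappa S_{-2}-4j_1S_{-1}.
\end{aligned}
\end{equation}

For a general weight $\beta$ the same expansion, in which $S$ has the double pole $b_2(2q-b_2)/8u^2$, gives
\begin{equation}\label{eq:W1}
\begin{aligned}
\Wb_{-1}1&=(2\ps{\beta,\omega_1}-q)\,\Lb_{-1}1+2b_1(q-b_1-b_2)\ps{\omega_1,a_1}\\
&=(q-2\ps{\beta,\omega_2})\,\Lb_{-1}1-2b_2(q-b_1-b_2)\ps{\omega_2,a_1}.
\end{aligned}
\end{equation}
The second line follows from the first because exchanging $e_1$ and $e_2$ changes the sign of $\Wb$. Within brackets, the $i$-th line continues to all weights with $b_i<0$. We use $i=1$ at the weight $-\chi\omega_1+\gamma e_2$, and $i=2$ at the weight $\beta'$. In both cases $b_i<0$ and $q-b_1-b_2>0$, so $\ps{\omega_i,a_1}$ is a combination of $\Lb_{-1}$ and $\Wb_{-1}$. The two descendants $\Db$ of Theorem~\ref{thm:23} are therefore
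\begin{equation}\label{eq:D}
\big(\partial_t[1]-2\chi[j_1]\big)_{-\chi\omega_1+\gamma e_2}
\qquad\text{and}\qquad
\big(\partial_t[1]-\chi[\ps{\omega_2,a_1}]\big)_{\beta'}.
\end{equation}
The free-field expression determines the coefficients $a,b$, except at the weight $\beta'$ when $\gamma=1$ and $\chi=2$. In that case we take the ones given by~\eqref{eq:W1}.

\subsection{The singular vector at the level one}
Since $b_2=0$, the potential of colour $2$ depends on $t$ only through the jump of $\mu_2$. Its total mass is a continuous function of $t$ of bounded variation, with differential $(\mu_{L,2}-\mu_{R,2})M_2^\partial(dt)$. By Girsanov's theorem, inserting $M_2^\partial(dt)$ turns $V_\beta(t)$ into $V_{\beta+\gamma e_2}(t)\,dt$. Moreover $\partial_t\ln\Cc=\kappa j_1$. The chain rule and~\eqref{eq:R2} thus give
\begin{equation}\label{eq:dt}
\partial_t[F]=[\partial_tF+\kappa j_1F]+(\mu_{R,2}-\mu_{L,2})[F]_{\beta+\gamma e_2},
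\end{equation}
provided that either $F$ involves only particles of colour $1$, or $\mu_{L,2}=\mu_{R,2}$.

On the other hand $\Lb_{-1}P=\partial_tP+\kappa j_1P+PS_{-1}$ for $P=P(j)$, and $[\Lb_{-1}P]=\partial_t[P]$. Comparing the two formulas,
\begin{equation}\label{eq:S1}
[P(j)S_{-1}]=(\mu_{R,2}-\mu_{L,2})[P(j)]_{\beta+\gamma e_2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By~\eqref{eq:table}, $\Wb_{-1}1-(q-\frac23\kappa)\Lb_{-1}1=-2(q-\kappa)S_{-1}$. So~\eqref{eq:S1} gives the claim for $\kappa$ negative enough. It continues to all $\kappa<q$, since $\partial_t[1]_\beta$ and $[1]_{\beta+\gamma e_2}$ are analytic there.
\end{proof}

\subsection{The residue}
From now on $x,x'$ run over the charges of the particles of colour $1$. Put $p_n=\sum_x(x-t)^{-n}$. Then $j_n=\frac\gamma2p_n+j_n^0$, where $j_n^0$ is the contribution of $\V$. We also have
\begin{equation}\label{eq:g}
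\partial_x\ln\Cc=-\frac k{x-t}-\sum_{x'\neq x}\frac{\gamma^2}{x-x'}+\gamma g(x),
\qquad g(x)=\frac12\sum_y\frac{\ps{e_1,\alpha_y}}{y-x},
\end{equation}
where $y$ runs over the charges of $\V$ and of the particles of colour $2$. For $h\in\{\theta,\theta g\}$ define
\[
E_0(h)=\sum_x\frac{h(x)}{x-t},\qquad E_1(h)=\sum_x\frac{h(x)}{(x-t)^2},\qquad E_2(h)=\sum_{x\neq x'}\frac{h(x)}{(x-t)(x'-t)}.
\]
We write $\equiv$ for equality up to terms that continue analytically to all $\kappa<0$. After multiplication by $\kappa+\chi$, such terms vanish at $\kappa=-\chi$.

\begin{proposition}\label{prop:res}
Let $\chi=\frac2\gamma$ or $\chi=\gamma<1$. Let $h=\theta$, or let $h=\theta g$ and $\mu_{L,2}=\mu_{R,2}$. Then $\Pi\,[E_1(h)]$ continues analytically to $\kappa<-\chi$, and
\[
\lim_{\kappa\uparrow-\chi}-\gamma\Pi\,[E_1(h)]=C_\chi\,[h(t)]_{\beta'}.
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:fusion}, with exponents $\tau$ close to $1$ for bulk particles unless stated otherwise. By~\eqref{eq:mixed}, the factor $g$ only costs a constant in these bounds. In particular $E_0(h)$ is tame for $\kappa<0$.

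\emph{Step 1: the principal terms.}
Let $\chi=\frac2\gamma$, so that $k\uparrow-1$. A particle contributes to $[E_1(h)]$ at most $C|x-t|^{-2-\tau k}\lambda(dx)$. Hence $E_1(h)$ is tame for $k<-1$. Its bulk part, for which $\tau>1$, stays tame beyond $k=-1$. By~\eqref{eq:R1} the boundary part is
\begin{equation}\label{eq:pr1}
-\int_\R\mu_1(t+u)\,|u|^{-2-k}\,\Xi\,du.
\end{equation}
Here and below, $\Xi$ denotes the bracket of $h(x)$ with additional insertions at the integrated particles, divided by the factors of $\Cc$ that couple their charges to each other and to $t$.

Let $\chi=\gamma<1$, so that $k\uparrow-\frac{\gamma^2}2$. Applying~\eqref{eq:dt} to $E_0(h)$ gives
\begin{equation}\label{eq:E12}
(1+k)[E_1(h)]\equiv-k[E_2(h)].
\end{equation}
The part of $E_2(h)$ in which the particle of $x'$ lies outside $D$ is tame for $\kappa<0$. For two distinct particles in $D$, with exponents $\tau,\tau'$, the bound is
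\[
C|x-t|^{-1-\tau k}\,|x'-t|^{-1-\tau'k}\,|x-\bar x'|^{-\tau\tau'\gamma^2}\Big|\frac{x-x'}{x-\bar x'}\Big|^{-2\gamma^2}\lambda(dx)\lambda'(dx').
\]
It is locally integrable away from $x=x'=t$, because $k<0$ and $\tau\tau'\gamma^2<1$. It is also homogeneous under dilations about $t$. At $\kappa=-\gamma$ its degree is, up to an arbitrarily small loss,
\[
(\tau+\tau'-2)\Big(1-\tfrac{\gamma^2}2(\tau+\tau')\Big),
\]
and the degree increases as $\kappa$ decreases. If one of the particles is in the bulk the degree is positive, so the term stays tame beyond $\kappa=-\gamma$. There remain two boundary particles, or a single bulk particle with $x'=\bar x$, for which we take $\tau=2$. These terms are tame for $\kappa<-\gamma$ and equal
\begin{equation}\label{eq:pr2}
\begin{aligned}
&\iint\mu_1(t+u)\mu_1(t+u')\frac{|uu'|^{-k}}{uu'}|u-u'|^{-\gamma^2}\,\Xi\,du\,du'\\
&\qquad-2\mu_{B,1}\int_\HH|u|^{-2-2k}(2\Im u)^{-\gamma^2}\,\Xi\,d^2u.
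\end{aligned}
\end{equation}
In the last integral $h(x)$ stands for $\frac12(h(x)+h(\bar x))$.

\emph{Step 2: the limit of $\Xi$.}
Let $r=|u|$, or $r=\max(|u|,|u'|)$ in the double integral. We claim that $\Xi$ is bounded for small $r$, and that $\Xi\to[h(t)]_{\beta'}$ as $\kappa\uparrow-\chi$ and $r\to0$ along any ray on which the charges are distinct.

By~\eqref{eq:mixed}, the particles of colour $2$ within distance $\eta$ of $t$ contribute $O(\eta^{\gamma^2/2})$ to $\Xi$ through $g$. The rest of $h(x)$ has a bounded and convergent kernel. Outside the disc of radius $2r$ about $t$, the densities of the GMC measures with respect to those of $X$ converge to the densities for the weight $\beta'$, and are dominated by a multiple of them. The mass inside this disc tends to $0$ in probability by~\eqref{eq:scaling}, since $\ps{\beta',e_i}<q$. So the integrand converges in measure. It is dominated thanks to Lemma~\ref{lem:moments}, applied with the disc of radius $\eta$ removed. Letting $\eta\to0$ proves the claim.

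\emph{Step 3: the constants.}
In~\eqref{eq:pr1} and~\eqref{eq:pr2} the radial measure is $r^{\nu-1}dr$, with $\nu=-1-k$ and $\nu=-\gamma(\kappa+\gamma)$ respectively. As $\nu\downarrow0$, the measure $\nu r^{\nu-1}dr$ tends to the Dirac mass at $0$. So $\nu$ times the principal term tends to $[h(t)]_{\beta'}$ times the angular integral.

For $\chi=\frac2\gamma$ the angular integral is $-(\mu_{L,1}+\mu_{R,1})$, and $-\gamma\Pi=2(\kappa+\gamma)\nu$. This gives $C_\chi$.

For $\chi=\gamma$, Equation~\eqref{eq:E12} gives $-\gamma\Pi[E_1(h)]=-\kappa\nu[E_2(h)]+o(1)$. The angular integral is
\begin{align*}
&2(\mu_{L,1}^2+\mu_{R,1}^2)\int_0^1\frac{v^{\gamma^2/2-1}dv}{(1-v)^{\gamma^2}}
-4\mu_{L,1}\mu_{R,1}\int_0^1\frac{v^{\gamma^2/2-1}dv}{(1+v)^{\gamma^2}}\\
&\qquad-2\mu_{B,1}\int_0^\pi\frac{d\vartheta}{(2\sin\vartheta)^{\gamma^2}}.
\end{align*}
These three Euler integrals, which also appear in~\cite{Cer,CH2}, equal
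\[
\mathsf B,\qquad\frac{\Gamma(\gamma^2/2)^2}{2\Gamma(\gamma^2)}=\mathsf B\cos\tfrac{\pi\gamma^2}2,\qquad\frac{\pi\Gamma(1-\gamma^2)}{\Gamma(1-\gamma^2/2)^2}=\mathsf B\sin\tfrac{\pi\gamma^2}2.
\]
The total is $2c_\gamma$, and the limit is $2\gamma c_\gamma[h(t)]_{\beta'}$.

All the bounds are locally uniform in the insertion points, so the limits also hold as distributions.
\end{proof}

\subsection{The singular vector at the level two}
\begin{proof}[Proof of Equation~\eqref{eq:hem2}]
We have $\Lb_{-1}^21=\kappa^2j_1^2+\kappa j_2+(\Lb_{-1}+\kappa j_1)S_{-1}$. Together with~\eqref{eq:table} this gives
\begin{equation}\label{eq:v2}
\Big(\Wb_{-2}-\tfrac4\kappa\Lb_{-1}^2-\tfrac{4\kappa}3\Lb_{-2}\Big)1=-2\Pi\,j_2-\tfrac4\kappa(\Lb_{-1}+2\kappa j_1)S_{-1}.
\end{equation}
At $\kappa=-\chi$ the operator on the left is the one defining $\psi_{-2}$. By~\eqref{eq:S1} and~\eqref{eq:D}, the bracket of the last term continues to the first term of~\eqref{eq:hem2}. Since $[j_2]\equiv\frac\gamma2[E_1(\theta)]$, Proposition~\ref{prop:res} gives
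\begin{equation}\label{eq:resj2}
-2\Pi\,[j_2]\longrightarrow C_\chi[1]_{\beta'},
\end{equation}
which is the second term.
\end{proof}

\section{The singular vector at the level three}

\begin{proof}[Proof of Equation~\eqref{eq:hem3}]
A monomial ending with $S_{-1}$ is a combination of vectors $\Lb_{-m_1}\cdots\Lb_{-m_r}P(j)S_{-1}$. Since $\mu_{L,2}=\mu_{R,2}$, its bracket vanishes by~\eqref{eq:S1}. Modulo such monomials, \eqref{eq:split} and~\eqref{eq:table} give
\begin{align*}
\Wb_{-3}1&=-2j_1^3+(4\kappa+3q)j_1j_2-(\tfrac23\kappa^2+q\kappa+q^2)j_3\\
&\qquad+(q+\tfrac43\kappa)S_{-3}-4j_1S_{-2},\\
\Lb_{-3}1&=-3j_1j_2+(\kappa+3q)j_3+S_{-3},\\
\Lb_{-1}\Lb_{-2}1&=-\tfrac32\kappa j_1^3+(\kappa^2+\tfrac32q\kappa-3)j_1j_2+(2\kappa+3q)j_3+S_{-3}+\kappa j_1S_{-2},\\
\Lb_{-1}^31&=\kappa^3j_1^3+3\kappa^2j_1j_2+2\kappa j_3,\\
\Lb_{-1}j_2&=\kappa j_1j_2+2j_3.
\end{align*}
With $N=(q+\frac\kappa2)j_3-2j_1j_2$, it follows that
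\begin{equation}\label{eq:v3}
\Big(\Wb_{-3}-\big(q+\tfrac{4\kappa}3+\tfrac4\kappa\big)\Lb_{-3}+\tfrac4\kappa\Lb_{-1}\Lb_{-2}+\tfrac8{\kappa^3}\Lb_{-1}^3\Big)1=\frac{4\Pi}{\kappa^2}\big(\Lb_{-1}j_2-\kappa N\big).
\end{equation}
At $\kappa=-\chi$ the operator on the left is the one defining $\psi_{-3}$, because $q=\chi+\frac2\chi$.

Only $[N]$ remains to be understood. Apply Lemma~\ref{lem:loop}(b) with $n=2$, using~\eqref{eq:g} and symmetrizing in $x,x'$. The difference $f(x)-(x-t)^{-2}$ is Lipschitz and vanishes near $t$, so in the terms without $g$ it contributes only bounded kernels. Hence
\[
\big[-(2+k)p_3+\gamma^2(p_1p_2-p_3)\big]+\gamma[E_1(\theta g)]\equiv0.
\]
Substituting $j_n=\frac\gamma2p_n+j_n^0$ in $N$ produces the same combination of $p_3$ and $p_1p_2$:
\[
[N]\equiv\tfrac12\big[(2+k+\gamma^2)p_3-\gamma^2p_1p_2\big]-\gamma j_1^0[p_2]\equiv\tfrac\gamma2\big([E_1(\theta g)]-2j_1^0[E_1(\theta)]\big).
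\]
Since $e_1-2\omega_1=-\omega_2$, we have $g(t)-2j_1^0=-\ps{\omega_2,a_1}$. Proposition~\ref{prop:res} therefore gives
\[
-2\Pi\,[N]\longrightarrow-C_\chi[\ps{\omega_2,a_1}]_{\beta'}.
\]
Together with~\eqref{eq:resj2}, this shows that the bracket of~\eqref{eq:v3} continues to $\kappa<-\chi$ and tends to
\[
-\frac2{\chi^2}\,C_\chi\big(\partial_t[1]-\chi[\ps{\omega_2,a_1}]\big)_{\beta'}.
\]
By~\eqref{eq:D} this is~\eqref{eq:hem3}, which completes the proof of Theorem~\ref{thm:23}.
\end{proof}

\appendix
\section{Technical estimates}\label{app:est}

We use the following standard facts about GMC~\cite{RV,DKRV,HRV}.
\begin{itemize}
\item The mollified measures converge in probability to measures without atoms. The mass of a bounded open set has some positive moment and all negative moments, uniformly in $\rho$.
\item Modulo constants, the law of $X$ is invariant under $x\mapsto a+rx$ for $a\in\R$ and $r>0$. So if $B=a+rB_1$ is a region of $\overline\HH$ and $X_B$ is the average of $X$ over $B$, the measures built from $X$ satisfy
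\begin{equation}\label{eq:scaling}
M_i(B)=r^{\gamma q}e^{\gamma\ps{e_i,X_B}}Y,\qquad M_i^\partial(B)=r^{\gamma q/2}e^{\frac\gamma2\ps{e_i,X_B}}Y',
\end{equation}
where the law of $(Y,Y')$ does not depend on $a$ or $r$.
\item If $\ps{\alpha_z,e_i}<q$ for all $z$ and $c=0$, the mass $m_r$ located within distance $r$ of the insertions or in $\{|x|>1/r\}$ satisfies $\E[m_r^\eps]\leq Cr^\eta$ for some $\eps,\eta>0$.
\end{itemize}

Let $m(dx)$ be the sum of the four measures $M_i,M_i^\partial$ on $\{1,2\}\times\overline\HH$, and $m$ its total mass. The brackets are dominated by the positive measures
\[
\PP_n=e^{\ps{\s,c}}e^{-\sum_i\mu_{B,i}M_i(\HH)}\,dc\,\PP(dX)\,m(dx_1)\cdots m(dx_n).
\]
A bound is called \emph{uniform} if it is locally uniform in the weights and insertion points, and if it persists when the four measures are removed from small discs about the insertions.

\subsection{Moments of the total mass}
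Since $\Re\mu_i$ may vanish, the boundary masses have to be controlled by the bulk ones.

\begin{lemma}\label{lem:moments}
For every $p\geq0$, the integral $\int m^p\,d\PP_0$ is uniformly bounded.
\end{lemma}

\begin{proof}
Fix a colour and omit it. For an interval $I$ let $\square_I\subset\HH$ be the square with base $I$. For the field $X$ put $R(I)=M^\partial(I)/M(\square_I)^{1/2}$. By~\eqref{eq:scaling} its law does not depend on $I$, and by H\"older's inequality $R\in L^p$ for $p<1$.

Suppose that $R\in L^p$, and add to $X$ logarithmic singularities with $\ps{\alpha_z,e_i}<q$. Cut an interval, or the whole line, into intervals $I_n$ accumulating geometrically at the boundary singularities and at infinity. We do this so that the added function has bounded oscillation on each $\square_{I_n}$. For any region $B$ containing these squares, the measures of the new field satisfy
\begin{equation}\label{eq:ratio}
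\frac{M^\partial(\bigcup I_n)}{M(B)^{1/2}}\leq C\sum_nR(I_n)\Big(\frac{M(\square_{I_n})}{M(B)}\Big)^{1/2}.
\end{equation}
The last quotient is at most $1$ and has a small moment that decays geometrically in $n$. Hence all its moments decay geometrically. By H\"older's inequality, \eqref{eq:ratio} lies in $L^{p'}$ for every $p'<p$.

For $I\subset(-\frac14,\frac14)$, Girsanov's theorem gives
\[
\E[R(I)^{p'+1}]=\int_I\E^x\Big[\Big(\frac{M^\partial(I)}{M(\square_I)^{1/2}}\Big)^{p'}M(\square_I)^{-1/2}\Big]dx,
\]
where $\E^x$ refers to the field $X-\gamma e_i\ln|\cdot-x|$. Since $2\gamma<q$, this is finite by~\eqref{eq:ratio} and H\"older's inequality. So $R\in L^p$ implies $R\in L^{p'+1}$ for all $p'<p$. Thus $R$ has all moments.

By~\eqref{eq:ratio} again, $M_i^\partial(\R)/M_i(\HH)^{1/2}$ has all moments for the field $\phi$. The bound is uniform, because the squares can be chosen to avoid the removed discs. This quotient does not depend on $c$. Integrating over $c$ thus leaves only its powers and negative powers of the $M_i(\HH)$, which concludes the proof.
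\end{proof}

A statistic is \emph{tame} on a set of weights if, locally on this set, each kernel $F_n$ is uniformly bounded in $L^{1+\eps}(\PP_n)$ for some $\eps>0$. By Lemma~\ref{lem:moments} and H\"older's inequality, this property is preserved when further particles are added to a kernel through a bounded factor. In particular statistics with bounded kernels are tame.

\subsection{A fusion estimate}
To a boundary particle we attach the exponent $\tau=1$ and the measure $\lambda(dx)=dx$. To a bulk particle we attach any $\tau\in(1,2]$ with $\tau\gamma^2<2$, and the measure
\[
\lambda(dx)=(\Im x)^{\delta(\tau)-2-\eps}d^2x,\qquad\delta(\tau)=1+(\tau-1)\big(1-\tfrac{\tau\gamma^2}2\big)>1.
\]
Here $\eps>0$ is arbitrarily small, and $\eps=0$ if $\tau=2$. In all cases $\lambda$ gives mass $O(r)$ to the intersection of $D$ with a disc of radius $r$.

\begin{lemma}\label{lem:fusion}
For $n\leq3$ particles in $D$, of colours $i_1,\dots,i_n$, the marginal of $\PP_n$ is uniformly bounded by
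\[
C\prod_j|x_j-t|^{-\tau_j\gamma b_{i_j}/2}\lambda_j(dx_j)\prod_{j<l}\Big(|x_j-\bar x_l|^{\tau_j\tau_l/2}\Big|\frac{x_j-x_l}{x_j-\bar x_l}\Big|\Big)^{-\gamma^2\ps{e_{i_j},e_{i_l}}}.
\]
If $b_1,b_2\leq0$, the same holds in the mollified model of Lemma~\ref{lem:loop}, with each distance between particles replaced by its maximum with $\rho$.
\end{lemma}

\begin{proof}
Apply Girsanov's theorem and integrate over $c$. The density is then $C\,(\Cc/\Cc_0)\,\E\prod_iM_i(\HH)^{-\sigma_i}$. Here $c=0$, the field contains the $n$ new insertions, and $\sigma_i$ exceeds the number of bulk particles of colour $i$.

For each bulk particle choose a disc $B_j\subset\{|z-t|\geq|x_j-t|\}$ in the unit half-disc. We require its radius, and its distances to $x_j$, to $\R$ and to the nearest particle, to be comparable to $\Im x_j$. With $v_j=1-\tau_j/2$ and a fixed disc $B_0$ away from all the insertions,
\[
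M_i(\HH)^{-\sigma_i}\leq M_i(B_0)^{-\sigma_i+\sum v_j}\prod M_i(B_j)^{-v_j},
\]
where $j$ runs over the bulk particles of colour $i$.

The deterministic part of $\phi$ has bounded oscillation on $B_j$. By~\eqref{eq:scaling}, $M_i(B_j)$ is thus $(\Im x_j)^{\gamma q}e^{\gamma\ps{e_i,\phi_{B_j}}}$ times a variable with bounded negative moments. H\"older's inequality removes these variables and the $M_i(B_0)$. It costs a factor $(\Im x_j)^{-\eps}$ for each $j$ with $v_j\neq0$, since $\phi_{B_j}$ has variance $O(|\ln\Im x_j|)$.

What remains is the Gaussian expectation of $\prod_je^{-v_j\gamma\ps{e_{i_j},\phi_{B_j}}}$. It acts as bulk insertions of weights $-v_j\gamma e_{i_j}$ spread over the $B_j$. The distances from $B_j$ to $t$ and to $x_l$ are comparable to $|x_j-t|$ and $|x_j-\bar x_l|$. Likewise the averages of $X$ over $B_j$ and $B_l$ have covariance $-2\ln|x_j-\bar x_l|+O(1)$. At these distances the total charge $2$ of the particle is therefore lowered to $2-2v_j=\tau_j$, which gives the stated interactions. The power of $\Im x_j$ is
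\[
-\gamma^2-v_j\gamma q+4v_j\gamma^2-2v_j^2\gamma^2=\delta(\tau_j)-2.
\]
In the mollified model, use $\max(\Im x_j,\rho)$ in place of $\Im x_j$.
\end{proof}

We use two consequences. First, if $b_i<0$, the kernel $|x-t|^{-l}$ on particles of colour $i$ is tame for $l<1-\gamma b_i/2$. Since $\prod_j|x_j-t|^{-l_j}\leq\sum_j|x_j-t|^{-l}$ with $l=\sum l_j$, this gives the examples of tame statistics in Section~2.

Second, let $b_2=0$ and let $y$ have colour $2$. Its interaction with a particle $x$ of colour $1$ in Lemma~\ref{lem:fusion} is at most $C|x-y|^{\gamma^2/2}$. For $0\leq\eps<\frac{\gamma^2}2$ and uniformly in $x$,
\begin{equation}\label{eq:mixed}
\int_{D\cap\{|y-t|<\eta\}}|x-y|^{-1-\eps}\,|x-y|^{\gamma^2/2}\,\lambda(dy)\leq C\eta^{\gamma^2/2-\eps}.
\end{equation}
So the singular part of $g(x)$ can be integrated out at the cost of a constant. Particles $y\notin D$ enter $\theta g$ through a bounded factor.

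\subsection{Analyticity in the weights}
\begin{lemma}\label{lem:analytic}
Let $F$ be a statistic that depends polynomially on the weights. Assume that it is tame on an open set of admissible weights, or on a relatively open subset of $\{b_2=0\}$. Then $[F]$ is analytic on this set, locally uniformly in the insertion points.
\end{lemma}

\begin{proof}
We may assume that $F$ has a single kernel $F_n$, independent of the weights. Let $[F]_r$ be the bracket with $U$ removed from the discs of radius $r$ about the insertions. Set $\Phi=X+c-2Q\ln|\cdot|_+$, and let $\Phi_{r'}$ denote its circle averages. For $r'\leq r$, Girsanov's theorem gives
\[
[F]_r=\int e^{-\ps{Q,c}}\,\E\Big[\Theta_r\prod_z(r')^{\ps{\alpha_z,\alpha_z}/4}e^{\ps{\alpha_z,\Phi_{r'}(z)}/2}\Big]dc.
\]
Here $\Theta_r=(-1)^ne^{-U(1)}\int F_n\,dU^{\otimes n}$ is computed from $\Phi$ outside the discs, and does not depend on the weights. The right-hand side is thus holomorphic in the weights. Passing from real to complex weights multiplies the modulus of the integrand by $(r')^{-\sum|\Im\alpha_z|^2/4}$.

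The difference $\Theta_r-\Theta_{2r}$ is a sum of two terms. In the first, some particle lies within distance $2r$ of an insertion. The second contains a factor bounded by $C\min(1,m_{2r})$. By H\"older's inequality, tameness, Lemma~\ref{lem:moments} and the bound on $\E[m_r^\eps]$, both terms are $O(r^\eta)$ in $L^1$ for real weights, for some $\eta>0$. Hence
\[
\big|[F]_r-[F]_{2r}\big|\leq Cr^{\eta-\sum|\Im\alpha_z|^2/4}.
\]
So $[F]_{2^{-l}}$ converges uniformly on a complex neighbourhood of any given weight. For real weights the same estimate identifies the limit with $[F]$.
\end{proof}

\section{The case \texorpdfstring{$\chi=\gamma\geq1$}{chi = gamma >= 1}}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Take $\mu_1\equiv1$ and $\mu_2\equiv0$, and write $\{F\}=[F]/\Cc_0$. Lemma~\ref{lem:loop}(b) with $n=1$ and Equation~\eqref{eq:dt} read
\begin{gather*}
\big\{-(1+k)p_2+\tfrac{\gamma^2}2(p_1^2-p_2)+\gamma E_0(\theta g)+F\big\}=0,\\
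\partial_t\{p_1\}=\{p_2+kp_1^2\}.
\end{gather*}
Here $F$ has bounded kernels, involves only the colour $1$, and does not depend on $\V$. Eliminating $p_1^2$ gives
\[
\tfrac{\gamma^2}4\Pi\,\{p_2\}=\Upsilon,\qquad\text{where}\quad\Upsilon=\tfrac{\gamma^2}2\partial_t\{p_1\}+k\{\gamma E_0(\theta g)+F\}.
\]
For every $\gamma$, the statistics in $\Upsilon$ are tame for all $\kappa<0$. By~\eqref{eq:v2}, $\ps{\psi_{-2}(t)\V}=-\frac4\gamma\Cc_0\Upsilon$ at $\kappa=-\gamma$. Suppose that this always vanishes.

Fix $b\in(q+\frac\gamma2,2q)$ and take $\V=V_\alpha(z_1)V_\alpha(z_2)$ with $\ps{\alpha,e_1}=\frac b2$. Write $\s=\gamma(\sigma_1e_1+\sigma_2e_2)$. Then
\[
\gamma(2\sigma_1-\sigma_2)=b-\tfrac\gamma2-q>0,\qquad 2\ps{\alpha,e_2}=q+\gamma(2\sigma_2-\sigma_1),
\]
so every small $\sigma_2>0$ corresponds to admissible weights. We take three successive limits in the identity $\Upsilon=0$, tested against a function of $t$.

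\begin{enumerate}
\item Let $\mu_{B,1}\to0$. The factor $e^{-M_1^\partial(\R)}$ keeps the integral over $c$ convergent. In the proof of Lemma~\ref{lem:fusion} we may use it together with the bound $e^{-\mu_{B,1}M_1(\HH)}\leq C(\mu_{B,1}M_1(B_j))^{-v_j}$. A bulk particle of colour $1$, counted with its factor $\mu_{B,1}$, then obeys the same estimate multiplied by $\mu_{B,1}^{\tau/2}$. So such particles disappear from $\{p_1\}$ and $\{E_0(\theta g)\}$. They disappear from $\{F\}$ as well, and the other terms converge, by dominated convergence.
\item Multiply by $\sigma_2$ and let $\sigma_2\to0$. The integral over $\ps{e_2,c}$ produces a factor $\Gamma(\sigma_2+1)$ in the terms with a particle of colour $2$, and these disappear. In the other terms it produces $\Gamma(\sigma_2)(\mu_{B,2}M_2(\HH))^{-\sigma_2}$, whose product with $\sigma_2$ tends to $1$.
\item Let $z_1,z_2\to z$. These points now enter only through $g$ and a smooth positive density on $\R$, so the limit exists.
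\end{enumerate}

We conclude that $\Upsilon=0$ at $\kappa=-\gamma$ in Liouville theory with a boundary potential only. This is the model of Section~2 with all weights projected on $\R e_1$. It has $Q=\frac q2e_1$, $\beta=\frac\kappa2e_1$, and one bulk insertion of weight $\frac b2e_1$. The proofs of Lemmas~\ref{lem:loop} and~\ref{lem:analytic} apply to it on $\{\kappa<0,\ b+\frac\kappa2>q\}$, with $e^{-M_1^\partial(\R)}$ as damping factor. In this model~\eqref{eq:Ln} gives
\[
\big(\tfrac2{\kappa^2}\Lb_{-1}^2+\Lb_{-2}\big)1=\frac\Pi{2\kappa}\ps{e_1,a_2},
\]
and $\ps{e_1,a_2}-\gamma p_2$ does not depend on $\xi$. So $\Upsilon=0$ means that $(\frac2{\gamma^2}\partial_t^2+\Lc_{-2})[1]=0$ at $\kappa=-\gamma$.

By M\"obius covariance~\cite[Equation (1.6)]{RZ},
\[
[1]=G\,|z-\bar z|^{\Delta_\beta-2\Delta}\,|z-t|^{-2\Delta_\beta},\qquad\Delta=\tfrac18b(2q-b),
\]
with $0<G<\infty$. The quotient $(\frac2{\gamma^2}\partial_t^2+\Lc_{-2})[1]\big/[1]$ is therefore an affine function of $\Delta$, with slope $\big(\frac1{z-t}-\frac1{\bar z-t}\big)^2\neq0$. It cannot vanish for all $b\in(q+\frac\gamma2,2q)$, which is a contradiction.
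\end{proof}

The analogous vanishing is stated for boundary Liouville correlation functions in~\cite{Cer}, and for states in~\cite{BW}. The argument above, without its second limit, contradicts the former as well. The likely source of the discrepancy in~\cite{CH2} is that the exponent for three points merging at comparable rates is also used where the two particles are much closer to each other than to $t$.

\end{document}
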